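\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{thmA}{Theorem \ref{main} (Jordan Structure)}
\newtheorem*{thmB}{Theorem \ref{horn} (Minimal Inequalities)}
\newtheorem*{thmC}{Theorems \ref{complex} and \ref{unit} (Fixed Weight Sets)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathsf{B}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

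\begin{document}

\title[Isospectral Reductions and Jordan Structure]{Isospectral Graph Reductions, Jordan Structure, and Horn-Type Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isospectral reduction replaces a weighted graph by a smaller one whose weights are rational functions. Bunimovich and Webb determined how this changes the multiplicity of each eigenvalue. We determine how it can change the entire Jordan structure. Given the reduced graph and the removed subgraph, we find all Jordan structures the original graph can have, with no assumption of minimality or of disjoint spectra. The answer is a recursively defined system of linear inequalities, and we identify exactly which of them are needed. At the eigenvalue zero no further restriction holds, even for strongly connected unweighted graphs.
\end{abstract}

\maketitle

\section{Introduction}

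Networks in the sciences are often too large to be studied directly, and a common remedy is to eliminate most of their elements while keeping track of the spectrum of the adjacency matrix. For a directed network the spectrum is only part of what governs the linear dynamics. A Jordan block of size $d$ with eigenvalue $z\neq0$ produces terms of order $j^{d-1}|z|^j$ at time $j$, and the blocks with eigenvalue zero measure how long transients survive. One would therefore like to know what the elimination does to the Jordan blocks.

The elimination we consider is the \textit{isospectral reduction} of Bunimovich and Webb \cite{BW12,BW14}. It takes a graph $G$ and a vertex set $S$, removes the subgraph $G|_{\bar S}$ on the other vertices, and produces a graph $\RR_S(G)$ on $S$ weighted by rational functions. Their main theorem \cite[Theorem 3.5]{BW12} gives one equation for each $z\in\C$: the multiplicity of $z$ in $G$ is the sum of its multiplicities in $G|_{\bar S}$ and $\RR_S(G)$, where poles count negatively.

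Later work on reductions has gone beyond multiplicities when $z$ is not an eigenvalue of the removed subgraph. Duarte and Torres \cite{DT} showed that eigenvectors are then preserved. Bunimovich and Shu \cite{BS} showed that geometric multiplicities are too, and studied when generalized eigenvectors survive evaluation of the reduced matrix at $z$.

More is known in matrix theory and linear systems theory, where the Jordan form of a rational matrix is replaced by its Smith--McMillan form. Rosenbrock's theorem \cite[Chapter 3, Theorem 4.1]{Ros} recovers the Jordan forms of $G$ and $G|_{\bar S}$ from $\RR_S(G)$ under a \textit{minimality} hypothesis. For complex weights this says that no left or right eigenvector of $G$ vanishes on $S$. It fails already for the first reduction computed in \cite{BW12} (see example \ref{exBW}). Coppel \cite{Cop}, and recently Dopico, Noferini and Zaballa \cite{DNZ}, extended Rosenbrock's theorem to other rings, and \cite{DNZ} also studies what information remains without minimality. If the reduced graph is ignored, the possible pairs of Jordan forms of $G$ and $G|_{\bar S}$ are given by the interlacing theorem of Marques de S\'a \cite{Sa} and Thompson \cite{Tho}. To our knowledge the possible triples have not been characterized.

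In this paper we characterize them. We state the results informally here and leave the definitions to sections 2 and 3. At a point $z$, the Jordan structures of $G$, $G|_{\bar S}$ and $\RR_S(G)$ are weakly decreasing integer sequences $\alpha$, $\delta$ and $\nu$.

\begin{thmA}
Prescribe the removed subgraph and the reduced graph. A Jordan structure is possible for the original graph if and only if, at each point, the product of Schur functions $s_\delta(x)s_\nu(y)$ occurs in $s_\alpha(x,y)\prod_{i,j}(1-x_i/y_j)^{-1}$.
\end{thmA}

Comparing degrees in this condition gives the theorem of Bunimovich and Webb. The rest of the condition is a system of inequalities.

\begin{thmB}
The possible triples are cut out by the equation of Bunimovich and Webb and by inequalities
$$\sum_{i\in I}\alpha_i\geq\sum_{j\in J}\delta_j+\sum_{l\in L}\nu_l,$$
whose index sets are given by the solution of the same problem in smaller sizes. An explicit sublist of these inequalities suffices, and no member of the sublist can be omitted.
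\end{thmB}

Since most networks have numerical weights, it is important that these results do not rely on the freedom of choosing rational ones.

\begin{thmC}
For graphs with complex weights the only further conditions are that block sizes be nonnegative and add up to the number of vertices. At the eigenvalue zero, every possible triple with nonnegative block sizes occurs in some strongly connected unweighted graph.
\end{thmC}

Our tools come from the solution of Horn's problem on sums of Hermitian matrices by Klyachko and by Knutson and Tao, which is surveyed in \cite{Ful}. The minimal inequalities for that problem were found in \cite{Bel,KTW}. We use the Green--Klein theorem \cite{Kle} and the results of King \cite{Kin} and Derksen and Weyman \cite{DW} on quivers, and we adapt arguments of Belkale \cite{Bel} and Ressayre \cite{Res}. Chindris \cite{Chi} followed a similar route for long exact sequences. The general principles behind our recursion and our minimal list appear, for arbitrary acyclic quivers, in \cite{DSW} and \cite{DW2}. The block triangular counterpart of our problem is Carlson's problem \cite[Section 2]{Ful}; see \cite{HKM} for other reductive groups.

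The paper is arranged as follows. Section 2 fixes notation and recalls the Green--Klein theorem. Section 3 states the main results and gives examples. Section 4 treats complex weights and unit weights. All proofs are collected in section 5, and section 6 has some closing comments.

\section{Preliminaries}

\subsection{Graphs and Their Reductions}
Let $\G$ be the class of finite directed graphs with edge weights in the field $\C(\lambda)$. We identify $G\in\G$ with its weighted adjacency matrix $M(G)$ and write
$$P(G)=\lambda I-M(G).$$
The graph is \textit{regular} if $\det P(G)\neq0$. A rational function is \textit{proper} if it is bounded as $\lambda\to\infty$, and \textit{strictly proper} if it tends to zero. The graphs with proper weights form the class $\G_\pi$. They are regular, and they include all graphs with complex weights.

Let $G$ have $n=k+m$ vertices, let $S$ be a set of $m$ of them, and let $\bar S$ be its complement. We assume $k,m\geq1$ unless stated otherwise. Listing $\bar S$ first, write
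\begin{equation}\label{block}
P(G)=\begin{bmatrix}D&B\\ C&A\end{bmatrix},\qquad D=P(G|_{\bar S}).
\end{equation}
If $G|_{\bar S}$ is regular, the \textit{isospectral reduction} $\RR_S(G)$ is the graph on $S$ for which $P(\RR_S(G))$ is the Schur complement $A-CD^{-1}B$.

The set $S$ is \textit{structural} if $G|_{\bar S}$ is regular and has no cycles other than loops. For such sets the reduction is defined in \cite{BW12} by a sum over paths, and \cite[Section 5]{BW12} shows that the two definitions agree.

\subsection{Jordan Types}
Let $\Lambda_r$ be the set of weakly decreasing $r$-tuples of integers. For $\gamma\in\Lambda_r$ let $|\gamma|$ be the sum of its entries, and let $\gamma+c$ be the tuple obtained by adding $c$ to each entry. If $\gamma\geq0$ we call $\gamma$ a \textit{partition}, and its nonzero entries are its \textit{parts}.

Let $\OO$ be a discrete valuation ring with uniformizer $t$ and fraction field $\F$. For a matrix $X$ of rank $r$ over $\F$ there are matrices $U,V$, invertible over $\OO$, such that
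$$UXV=\diag(t^{\gamma_1},\dots,t^{\gamma_r})\oplus0,\qquad\gamma\in\Lambda_r.$$
The tuple $\gamma$ is unique and is denoted by $\inv X$. The matrix $X$ has entries in $\OO$ exactly when $\gamma\geq0$. If such an $X$ is square and nonsingular, then $\coker X\cong\bigoplus\OO/t^{\gamma_i}\OO$, and we say this module has \textit{type} $\gamma$.

For $z\in\C$ let $\OO_z$ be the ring of rational functions with no pole at $z$, and let $\inv_z$ be the corresponding invariant.

\begin{definition}
The \textit{Jordan type} of $G\in\G$ at $z$ is $\JJ_z(G)=\inv_zP(G)$.
\end{definition}

If $G$ has complex weights, the parts of $\JJ_z(G)$ are the sizes of the Jordan blocks of $M(G)$ with eigenvalue $z$. In general the Jordan types are the exponents in the Smith--McMillan form of $P(G)$. For regular $G$ the number $|\JJ_z(G)|$ is the order of $\det P(G)$ at $z$. In the notation of \cite{BW12} this is the multiplicity of $z$ in $\sigma(G)$ minus its multiplicity in $\sigma^{-1}(G)$.

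By a \textit{family} in $\Lambda_r$ we mean a map $\C\to\Lambda_r$ that is zero at all but finitely many points.

\subsection{Littlewood--Richardson Coefficients}
For $\gamma\in\Lambda_r$ let $V_\gamma$ be the irreducible representation of $\GL_r(\C)$ with highest weight $\gamma$. Its character is the Schur function $s_\gamma$, a Laurent polynomial in $r$ variables. The Littlewood--Richardson coefficients are the nonnegative integers defined by $s_\beta s_\gamma=\sum c^\kappa_{\beta\gamma}s_\kappa$. For partitions they do not depend on trailing zeros. We use the following theorem \cite{Kle}, in the forms given in \cite[Section 2]{Ful}.

\begin{theorem}\label{GK}\textbf{(Green--Klein)} Let $\OO$ be any discrete valuation ring.

(i) For partitions $\beta,\gamma,\kappa$, some $\OO$-module of type $\kappa$ has a submodule of type $\beta$ with quotient of type $\gamma$ if and only if $c^\kappa_{\beta\gamma}>0$.

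(ii) For $\beta,\gamma,\kappa\in\Lambda_r$, there are $X,Y\in\GL_r(\F)$ with $\inv X=\beta$, $\inv Y=\gamma$ and $\inv XY=\kappa$ if and only if $c^\kappa_{\beta\gamma}>0$.
\end{theorem}

\section{The Jordan Structure of Isospectral Reductions}

\subsection{Admissible Triples}
A \textit{triple of size} $(k,m)$ is an element $(\alpha;\delta,\nu)$ of $\Lambda_{k+m}\times\Lambda_k\times\Lambda_m$. In the next definition $k$ or $m$ may be zero.

\begin{definition}
Let $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_m)$. Expanding in powers of $x_i/y_j$, define nonnegative integers $N(\alpha;\delta,\nu)$ by
\begin{equation}\label{defN}
s_\alpha(x,y)\prod_{i=1}^k\prod_{j=1}^m\frac1{1-x_i/y_j}=\sum_{\delta,\nu}N(\alpha;\delta,\nu)\,s_\delta(x)s_\nu(y).
\end{equation}
The triple $(\alpha;\delta,\nu)$ is \textit{admissible} if $N(\alpha;\delta,\nu)>0$.
\end{definition}

Adding the same integer to all entries of a triple does not change $N$. By homogeneity an admissible triple satisfies
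\begin{equation}\label{trace}
|\alpha|=|\delta|+|\nu|.
\end{equation}
If $\alpha$ is a partition then $s_\alpha(x,y)=\sum c^\alpha_{\tau\mu}s_\tau(x)s_\mu(y)$. By Cauchy's identity the product in (\ref{defN}) is $\sum s_\rho(x)s_\rho(y^{-1})$. Hence
\begin{equation}\label{ccc}
N(\alpha;\delta,\nu)=\sum_{\tau,\mu,\rho}c^\alpha_{\tau\mu}\,c^\delta_{\tau\rho}\,c^\mu_{\rho\nu}\qquad(\alpha\geq0),
\end{equation}
where $\tau$, $\mu$, $\rho$ are partitions with at most $k$, $m$, $\min(k,m)$ parts respectively.

Our main result is the following.

\begin{theorem}\label{main}\textbf{(Jordan Structure)}
Let $H,K\in\G$ be regular graphs on disjoint vertex sets $\bar S,S$ of sizes $k,m$, and let $\alpha(z)$ be a family in $\Lambda_{k+m}$. There is a graph $G\in\G$ with
$$G|_{\bar S}=H,\qquad\RR_S(G)=K,\qquad\JJ_z(G)=\alpha(z)\ \text{ for all }z\in\C$$
if and only if $\big(\alpha(z);\JJ_z(H),\JJ_z(K)\big)$ is admissible for every $z$.

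Suppose this holds and $H,K\in\G_\pi$. Then $G$ can be chosen in $\G_\pi$. If in addition every $\alpha(z)$ is a partition, $G$ can be chosen with complex weights.
\end{theorem}

Whether $S$ is structural depends only on $H$, so the theorem covers structural and nonstructural sets alike.

\begin{remark}
Equation (\ref{trace}), taken over all $z$, gives
$$\sigma(\RR_S(G))=\big(\sigma(G)\cup\sigma^{-1}(G|_{\bar S})\big)-\big(\sigma(G|_{\bar S})\cup\sigma^{-1}(G)\big).$$
This is \cite[Theorem 3.5]{BW12}, together with the term $\sigma^{-1}(G)$ that is needed when $\det P(G)$ has poles. If $\alpha\geq0$ and $\delta=0$, then $\tau=\rho=0$ in (\ref{ccc}), so $\nu$ is a partition with the same parts as $\alpha$. Rosenbrock's theorem corresponds to the term of (\ref{ccc}) in which $\tau=0$, the parts of $\mu$ are the positive entries of $\nu$, and the parts of $\rho$ are the absolute values of the negative entries.
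\end{remark}

\begin{example}\label{exBW}
In \cite[Figure 2]{BW12} a graph on six vertices is reduced over two of them. The removed subgraph and the reduced graph are
$$M(H)=\diag(1,0,1,0),\qquad M(K)=\begin{bmatrix}\frac1{\lambda-1}&\frac1{\lambda-1}\\[2pt] \frac1\lambda&\frac{\lambda+1}\lambda\end{bmatrix}.$$
At $z=0$ we have $\delta=(1,1,0,0)$ and $\nu=(1,-1)$. Minimality would force $\delta$ to have a single part, so it fails here. The term $\tau=\mu=\rho=(1)$ of (\ref{ccc}) is positive both when $\alpha$ has parts $1,1$ and when it has the single part $2$. Thus, among graphs with complex weights and with this $H$ and $K$, some have two independent null vectors and others have a nilpotent Jordan block of size two.
\end{example}

\subsection{Horn-Type Inequalities}
Write $[r]=\{1,\dots,r\}$. To a set $I=\{i_1<\dots<i_r\}$ we attach the partition $\hat I=(i_r-r,\dots,i_1-1)\in\Lambda_r$.

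\begin{definition}
An \textit{index triple} of \textit{shape} $(a,b)$, where $0<a+b<n$, is a triple $T=(I,J,L)$ of sets $I\subset[n]$, $J\subseteq[k]$, $L\subseteq[m]$ with $a+b$, $a$, $b$ elements respectively. We put
$$\ell_T(\alpha;\delta,\nu)=\sum_{i\in I}\alpha_i-\sum_{j\in J}\delta_j-\sum_{l\in L}\nu_l,\qquad N_T=N\big(\hat I;\hat L,\hat J-(m-b)\big).$$
We call $T$ \textit{essential} if $N_T=1$ and neither $(a,b)$ nor $(k-a,m-b)$ has the form $(c,0)$ or $(0,c)$ with $c\geq2$.
\end{definition}

\begin{theorem}\label{horn}\textbf{(Minimal Inequalities)}
For a triple $\theta=(\alpha;\delta,\nu)$ of size $(k,m)$ satisfying (\ref{trace}), the following are equivalent:

(i) $\theta$ is admissible;

(ii) $\ell_T(\theta)\geq0$ for every index triple $T$ with $N_T>0$;

(iii) $\ell_T(\theta)\geq0$ for every essential $T$.

\noindent Moreover, for each essential $T$ there is a triple satisfying (\ref{trace}) and all inequalities in (iii) except $\ell_T\geq0$, which it violates.
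\end{theorem}

The triple defining $N_T$ has size $(b,a)$, and $a+b<n$. So (ii) determines the admissible triples recursively, with no reference to Schur functions. The recursion starts from the sizes $(k,0)$ and $(0,m)$, where admissibility means $\alpha=\delta$ and $\alpha=\nu$ respectively.

As shown in section 5.3, the index triples with $a+b=1$ or $a+b=n-1$ give
\begin{equation}\label{interlace}
\alpha_i\geq\delta_{i+m},\qquad\alpha_l\geq\nu_l,\qquad\delta_j\geq\alpha_{j+m},\qquad\nu_l\geq\alpha_{l+2k}
\end{equation}
for all indices in range. These are the S\'a--Thompson inequalities for $P(G)$ and for its inverse. Every other essential inequality involves all three graphs.

\begin{example}
For $k=m=2$ the essential inequalities are
\begin{gather*}
\alpha_1\geq\nu_1,\qquad\alpha_2\geq\nu_2,\qquad\delta_1\geq\alpha_3,\qquad\delta_2\geq\alpha_4,\\
\alpha_1+\alpha_2\geq\delta_1+\nu_2,\qquad\alpha_1+\alpha_2\geq\delta_2+\nu_1.
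\end{gather*}
The last one is essential for $m=2$ and every $k\geq2$. Suppose that at some eigenvalue $G$ has four Jordan blocks of size one, $G|_{\bar S}$ has two of size two, and $|S|=2$. Then this inequality excludes $\nu=(1,-1)$, although (\ref{trace}) and (\ref{interlace}) allow it.
\end{example}

\subsection{Sequential and Singular Reductions}
Theorem \ref{main} also settles sequences of reductions. Suppose Jordan types are prescribed for each graph in the sequence and for each removed subgraph, all of them regular. They are realized by reductions over structural sets if and only if every step gives an admissible triple at every point. Indeed, any family is the Jordan type of a graph with a diagonal adjacency matrix. We choose the last graph and the removed subgraphs in this way, and apply the theorem from the last step back to the first.

Only $H$ has to be regular for the reduction to exist. The remaining case, in which $K$ is not regular, is covered by the next result.

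\begin{theorem}\label{singular}
Suppose $H$ is regular and $P(K)$ has rank $r<m$. Then the first assertion of theorem \ref{main} holds for families in $\Lambda_{k+r}$, with admissibility of $(\alpha;\delta,\nu)$ replaced by the condition that $s_\delta(x)s_\nu(y)$ occurs in
$$s_\alpha(x,y)\prod_{i=1}^k(1-x_i)^{-2(m-r)}\prod_{i=1}^k\prod_{j=1}^r(1-x_i/y_j)^{-1},\qquad y=(y_1,\dots,y_r).$$
\end{theorem}

\section{Jordan Structure Over Fixed Weight Sets}

We now prescribe only the three Jordan types and restrict the weights of $G$. For complex weights all eigenvalues can be prescribed at once, along with the number of vertices.

\begin{theorem}\label{complex}
Let $\alpha(z)$, $\delta(z)$, $\nu(z)$ be families in $\Lambda_n$, $\Lambda_k$, $\Lambda_m$. They are the Jordan types of $G$, $G|_{\bar S}$, $\RR_S(G)$ for some graph $G$ with complex weights and some structural set $S$ if and only if

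(i) each $\alpha(z)$ is a partition, $\sum_z|\alpha(z)|=n$ and $\sum_z|\delta(z)|=k$; and

(ii) each triple $(\alpha(z);\delta(z),\nu(z))$ is admissible.
\end{theorem}

A graph is \textit{unweighted} if all of its edges, including any loops, have weight $1$. Such graphs obey no additional law at the eigenvalue zero.

\begin{theorem}\label{unit}
Let $(\alpha;\delta,\nu)$ be an admissible triple of size $(k,m)$ with $\alpha\geq0$. There is a strongly connected unweighted graph $G$, with a structural set $S$ of size $m$, such that $\JJ_0(\RR_S(G))=\nu$, while $\JJ_0(G)$ and $\JJ_0(G|_{\bar S})$ equal $\alpha$ and $\delta$ up to trailing zeros.
\end{theorem}

\section{Proofs}

\subsection{A Single Eigenvalue}
Let $\OO$ be a discrete valuation ring. The block matrices (\ref{block}) over $\F$ with a given invertible corner $D$ and a given Schur complement $R$ are exactly
\begin{equation}\label{PEF}
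P_{E,F}=\begin{bmatrix}I&0\\E&I\end{bmatrix}\begin{bmatrix}D&0\\0&R\end{bmatrix}\begin{bmatrix}I&F\\0&I\end{bmatrix}=\begin{bmatrix}D&DF\\ED&R+EDF\end{bmatrix},
\end{equation}
where $E\in\F^{m\times k}$ and $F\in\F^{k\times m}$.

\begin{proposition}\label{local}
Let $D\in\GL_k(\F)$ and $R\in\GL_m(\F)$, with $\inv D=\delta$ and $\inv R=\nu$. Then $\alpha=\inv P_{E,F}$ for some $E,F$ if and only if $(\alpha;\delta,\nu)$ is admissible.
\end{proposition}

\begin{proof}
Multiply $P_{E,F}$ on the left by $U\oplus U'$ and on the right by $V\oplus V'$, all four matrices being invertible over $\OO$. This replaces $D$ by $UDV$ and $R$ by $U'RV'$. So the set of possible $\alpha$ depends only on $\delta$ and $\nu$. Multiplying by a power of $t$ shifts all three tuples equally. We may therefore assume $\alpha\geq0$ and use (\ref{ccc}).

Suppose first that $P=\left[\begin{smallmatrix}D&B\\C&A\end{smallmatrix}\right]$ has Schur complement $R$ and $\inv P=\alpha$. Its entries lie in $\OO$. Let $\mathcal N$ be the quotient of $\OO^n$ by the span of the first $k$ columns of $P$. Define $f,g:\OO^m\to\mathcal N$ by the matrices $\left[\begin{smallmatrix}B\\A\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0\\I\end{smallmatrix}\right]$ respectively. Then
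\begin{equation}\label{cok}
\coker f\cong\coker P,\qquad\coker g\cong\coker D.
\end{equation}
Let $\mathcal T$ be the torsion submodule of $\mathcal N$ and identify $\mathcal N/\mathcal T$ with $\OO^m$. The maps $f,g$ induce $m\times m$ matrices $X_f,X_g$ over $\OO$. These are nonsingular, because the modules in (\ref{cok}) are torsion. The identity
$$\begin{bmatrix}B\\A\end{bmatrix}=\begin{bmatrix}D\\C\end{bmatrix}D^{-1}B+\begin{bmatrix}0\\I\end{bmatrix}R$$
shows that $f=gR$ after tensoring with $\F$. Therefore
\begin{equation}\label{XR}
X_f=X_gR.
\end{equation}
As $X_f$ and $X_g$ are injective, the images of $f$ and $g$ meet $\mathcal T$ in zero. This gives exact sequences
$$0\to\mathcal T\to\coker f\to\coker X_f\to0,\qquad0\to\mathcal T\to\coker g\to\coker X_g\to0.$$
Let $\tau$ be the type of $\mathcal T$, and let $\mu=\inv X_f$ and $\rho=\inv X_g$. Since $\coker g$ is generated by $k$ elements, $\tau$ and $\rho$ have at most $k$ parts. Theorem \ref{GK}, applied to the two sequences and to (\ref{XR}), gives $c^\alpha_{\tau\mu}c^\delta_{\tau\rho}c^\mu_{\rho\nu}>0$.

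Conversely, suppose $\tau,\mu,\rho$ give a positive term of (\ref{ccc}). By theorem \ref{GK}(ii) there are $m\times m$ matrices $X_f,X_g$ with $\inv X_f=\mu$, $\inv X_g=\rho$ and $\inv(X_g^{-1}X_f)=\nu$. Their entries lie in $\OO$. Let $\mathcal T$ have type $\tau$ and put $\mathcal N=\mathcal T\oplus\OO^m$.

By theorem \ref{GK}(i) there is an exact sequence $0\to\mathcal T\to\mathcal E\to\coker X_f\to0$ with $\mathcal E$ of type $\alpha$. Lift the projection $\OO^m\to\coker X_f$ to a map $q:\OO^m\to\mathcal E$. The map $\mathcal N\to\mathcal E$ given by $(u,v)\mapsto u+q(v)$ is onto, and its kernel is the image of
$$f:\OO^m\to\mathcal N,\qquad f(v)=\big(-q(X_fv),X_fv\big).$$
Thus $f$ induces $X_f$, and $\coker f$ has type $\alpha$. In the same way we find $g:\OO^m\to\mathcal N$ inducing $X_g$, with $\coker g$ of type $\delta$.

Since $\delta$ has at most $k$ parts, there is a map $h:\OO^k\to\mathcal N$ such that $(h,g):\OO^k\oplus\OO^m\to\mathcal N$ is onto. The kernel is free of rank $k$. Take a basis of it as the first $k$ columns of a matrix $P$, and take a lift of $f$ as the last $m$ columns. Then $\mathcal N,f,g$ are the objects attached to $P$ in the first half of the proof. By (\ref{cok}) we have $\inv P=\alpha$, and the corner of $P$ is nonsingular with invariant $\delta$. By (\ref{XR}) the Schur complement has invariant $\nu$.
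\end{proof}

\subsection{All Eigenvalues at Once}
To combine different points we add principal parts.

\begin{proof}[Proof of theorem \ref{main}]
Necessity is proposition \ref{local} over $\OO_z$. For sufficiency let $D=P(H)$ and $R=P(K)$. Let $\Sigma$ be the finite set of points at which one of $\alpha(z)$, $\JJ_z(H)$, $\JJ_z(K)$ is nonzero. For each $z\in\Sigma$ choose $E_z,F_z$ with $\inv_zP_{E_z,F_z}=\alpha(z)$. Let $E$ be the sum over $z\in\Sigma$ of the principal part of $E_z$ at $z$, and define $F$ likewise. Define $G$ by $P(G)=P_{E,F}$. Then $G|_{\bar S}=H$ and $\RR_S(G)=K$.

For $z\in\Sigma$ we have
$$P_{E,F}=\begin{bmatrix}I&0\\E-E_z&I\end{bmatrix}P_{E_z,F_z}\begin{bmatrix}I&F-F_z\\0&I\end{bmatrix}.$$
The outer factors are invertible over $\OO_z$, so $\JJ_z(G)=\alpha(z)$. For $z\notin\Sigma$ all three factors in (\ref{PEF}) are invertible over $\OO_z$, so $\JJ_z(G)=0=\alpha(z)$.

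Now let $H,K\in\G_\pi$. Then $D-\lambda I$ and $R-\lambda I$ are proper. As $E$ and $F$ are strictly proper, $DF$, $ED$ and $EDF$ are proper, and $G\in\G_\pi$ by (\ref{PEF}). If every $\alpha(z)\geq0$, then $M(G)$ has no poles in $\C$. Being proper, it is constant.
\end{proof}

\begin{proof}[Proof of theorem \ref{singular}]
The gluing above still applies, since for $z\notin\Sigma$ the outer factors of (\ref{PEF}) are invertible over $\OO_z$ and $\inv_z(D\oplus R)=0$. So it suffices to find the possible values of $\inv P_{E,F}$ at one point. Put $c=m-r$. As before we may assume $R=R_0\oplus0$ with $R_0\in\GL_r(\F)$. Split the rows of $E$ into blocks $E_1,E_2$ and the columns of $F$ into blocks $F_1,F_2$, of sizes $r$ and $c$. Then
\begin{equation}\label{sing}
P_{E,F}=\begin{bmatrix}I&0\\0&I\\E_2&0\end{bmatrix}P_0\begin{bmatrix}I&0&F_2\\0&I&0\end{bmatrix},
\end{equation}
where $P_0$ is the matrix (\ref{PEF}) built from $D,R_0,E_1,F_1$.

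Let $\mathcal X$ be the set of $X\in\GL_k(\F)$ for which $\inv X$ is a partition with at most $c$ parts. Write $E_2=U\Delta V$, with $U,V$ invertible over $\OO$ and $\Delta$ diagonal. Let $\rho_i$ be the order of the pole of $\Delta_{ii}$, or zero if there is no such entry or no pole. Then $X=V^{-1}\diag(t^{\rho_i})$ lies in $\mathcal X$, and $\left[\begin{smallmatrix}I\\E_2\end{smallmatrix}\right]X$ is a matrix over $\OO$ with a left inverse over $\OO$. Conversely, any $X=V^{-1}\diag(t^{\rho_i})V'$ in $\mathcal X$, with $\rho=\inv X$, has this property for $E_2=\Delta V$, where $\Delta_{ii}=t^{-\rho_i}$.

Left multiplication by a matrix over $\OO$ with a left inverse over $\OO$ does not change $\inv$. Treating $F_2$ in the same way, we see from (\ref{sing}) that the possible values of $\inv P_{E,F}$ are those of
$$\inv\big((X^{-1}\oplus I)P_0(X'^{-1}\oplus I)\big),\qquad X,X'\in\mathcal X.$$
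As $E_1,F_1$ vary, the matrix here runs over all matrices with corner $X^{-1}DX'^{-1}$ and Schur complement $R_0$. By proposition \ref{local}, which is trivial if $r=0$, the value $\alpha$ occurs if and only if $(\alpha;\delta',\nu)$ is admissible for some $\delta'=\inv(X^{-1}DX'^{-1})$.

By two uses of theorem \ref{GK}(ii), the available $\delta'$ are those for which $s_\delta$ occurs in $s_\rho s_{\delta'}s_{\rho'}$ for some partitions $\rho,\rho'$ with at most $c$ parts. Finally $\prod_i(1-x_i)^{-c}=\sum_\rho s_\rho(1,\dots,1)s_\rho(x)$, with $c$ ones, and the coefficient is positive exactly when $\rho$ has at most $c$ parts. This gives the stated condition.
\end{proof}

\subsection{The Inequalities}
We first interpret $N$ geometrically. Let
$$W=W_{k,m}=\GL_n(\C)\times\Hom(\C^k,\C^m).$$
An element $g=(g_0,g_1,g_2)$ of $\GL_n\times\GL_k\times\GL_m$ acts on $w=(Z,Y)\in W$ by
$$g\cdot w=\big(g_0Z(g_1\oplus g_2)^{-1},\ g_2Yg_1^{-1}\big).$$
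Let $\BB$ be the subgroup in which $g_0$ is lower triangular and $g_1,g_2$ are upper triangular. For any integer vector $\theta=(\alpha;\delta,\nu)$ put
$$\chi_\theta(g)=\prod_i(g_0)_{ii}^{\alpha_i}\prod_j(g_1)_{jj}^{-\delta_j}\prod_l(g_2)_{ll}^{-\nu_l}.$$
A function $\varphi$ has \textit{weight} $\theta$ if $\varphi(g\cdot w)=\chi_\theta(g)\varphi(w)$ for all $g\in\BB$.

\begin{lemma}\label{weight}
There is a nonzero regular function of weight $\theta$ on $W$ if and only if $\theta$ is an admissible triple.
\end{lemma}

\begin{proof}
Under the action $(g\varphi)(w)=\varphi(g^{-1}\cdot w)$, the Peter--Weyl theorem gives
$$\C[W]=\bigoplus_\alpha V_\alpha^*\otimes\Big(V_\alpha\otimes\mathrm{Sym}\big(\C^k\otimes(\C^m)^*\big)\Big).$$
Here $\GL_n$ acts on $V_\alpha^*$, and $\GL_k\times\GL_m$ acts on the second factor with character (\ref{defN}). So $V_\alpha^*\otimes V_\delta\otimes V_\nu$ has multiplicity $N(\alpha;\delta,\nu)$. Each copy contains exactly one $\BB$-stable line, and its elements have weight $(\alpha;\delta,\nu)$.
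\end{proof}

The \textit{position} of a subspace of $\C^k$ or $\C^m$ is the set of indices that occur as the last nonzero coordinate of one of its vectors. For a subspace of $\C^n$ we use the first nonzero coordinate instead. The subspaces with a given position form a $\BB$-orbit, which is a Schubert cell. The cells $\Omega_J$ and $\Omega_L$ have dimensions $|\hat J|$ and $|\hat L|$, and the cell $\Omega^I$ of subspaces of $\C^n$ has codimension $|\hat I|$.

A \textit{subobject} of $w=(Z,Y)$ is a triple of subspaces $u=(U_0,U_1,U_2)$ of $\C^n,\C^k,\C^m$ with
$$YU_1\subseteq U_2,\qquad U_0=Z(U_1\oplus U_2).$$
Subobjects are closed under sums and intersections. The position $(I,J,L)$ of a subobject other than zero and $(\C^n,\C^k,\C^m)$ is an index triple.

For an index triple $T$ of shape $(a,b)$ we now use variables $x=(x_1,\dots,x_a)$ and $y=(y_1,\dots,y_b)$. Let $h_j$ be the complete symmetric polynomials. Then $N_T$ is the coefficient of $s_{\hat J}(x)s_{\hat L}(y)$ in
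\begin{equation}\label{count}
s_{\hat I}(x,y)\prod_{i=1}^a\sum_{j=0}^{m-b}x_i^{m-b-j}h_j(y).
\end{equation}
Indeed, if $j$ ran over all nonnegative integers this would be the definition of $N_T$. By Pieri's rule a factor $h_j(y)$ with $j>m-b$ produces only Schur functions $s_\kappa(y)$ with $\kappa_1>m-b$, and $\hat L$ has no such part.

\begin{lemma}\label{general}
Let $w\in W$ be general. If $N_T>0$, then $w$ has exactly $N_T$ subobjects of position $T$. If $N_T=0$, it has either none or infinitely many.
\end{lemma}

\begin{proof}
On $\Gr(a,k)\times\Gr(b,m)$ the condition $YU_1\subseteq U_2$ is the vanishing of a section of the bundle $\Hom(U_1,\C^m/U_2)$. This bundle has rank $a(m-b)$ and is generated by the sections $Y$. The condition on $U_0$ is that $U_1\oplus U_2$ lie in the translate $Z^{-1}\Omega^I$. By the transversality theorems of Bertini and Kleiman \cite{Klm}, the subobjects of position $T$ form a transverse intersection in $\Omega_J\times\Omega_L$. It is empty or of pure dimension
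$$d=|\hat J|+|\hat L|-a(m-b)-|\hat I|.$$
If $d\neq0$ then $N_T=0$ by homogeneity, and we are done.

Let $d=0$. Replacing any of the three cells by a cell in its boundary makes $d$ negative. So the number of subobjects is the integral, over the closure of $\Omega_J\times\Omega_L$, of the pulled back class of $\overline{\Omega^I}$ times the top Chern class of the bundle. If $x$ and $y$ are the Chern roots of $U_1^*$ and $U_2^*$, these two classes are the two factors of (\ref{count}). By the duality of Schubert classes \cite[Section 4]{Ful}, the integral is the coefficient of $s_{\hat J}(x)s_{\hat L}(y)$.
\end{proof}

Let $W^+_T$ be the set of $w$ for which the coordinate subspaces indexed by $I,J,L$ form a subobject. When these coordinates are listed first, its elements are the pairs
$$Z=\begin{bmatrix}Z'&*\\0&Z''\end{bmatrix},\qquad Y=\begin{bmatrix}Y'&*\\0&Y''\end{bmatrix}.$$
Write $w'=(Z',Y')\in W_{a,b}$ and $w''=(Z'',Y'')\in W_{k-a,m-b}$, and let $w_0\in W^+_T$ be obtained by setting the starred blocks to zero. Let $g_T(s)\in\BB$ be diagonal, with entries $s$ on $I,J,L$ and $1$ elsewhere. It multiplies the starred blocks by $s$. Hence
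\begin{equation}\label{limit}
\lim_{s\to0}g_T(s)\cdot w=w_0,\qquad g_T(s)\cdot w_0=w_0,\qquad\chi_\theta(g_T(s))=s^{\ell_T(\theta)}.
\end{equation}

We need one more published result. King \cite{Kin} proves it with some positive multiple of $\eta$ in the exponent, and the saturation theorem \cite[Theorem 3]{DW} removes the multiple.

\begin{theorem}\label{KDW}\textbf{(King, Derksen--Weyman)}
Let $V$ be a complex representation of a quiver without oriented cycles, and let $\eta$ assign an integer to each vertex. Suppose $\sum_v\eta(v)\dim V'(v)\leq0$ for every subrepresentation $V'$, with equality for $V'=V$. Then on the space of representations with the same vertex spaces as $V$ there is a nonzero polynomial $\psi$ such that
$$\psi(g\cdot X)=\prod_v(\det g_v)^{-\eta(v)}\,\psi(X)$$
for all $X$ and all $g\in\prod_v\GL(V(v))$.
\end{theorem}

\begin{proof}[Proof of the equivalences in theorem \ref{horn}]
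Assume (i), and let $\varphi\neq0$ have weight $\theta$. If $N_T>0$, then by lemma \ref{general} some $w$ with $\varphi(w)\neq0$ has a subobject of position $T$. Acting by $\BB$ we may take $w\in W^+_T$. By (\ref{limit}), $s^{\ell_T(\theta)}\varphi(w)$ has a finite limit as $s\to0$. Hence $\ell_T(\theta)\geq0$, which is (ii). Clearly (ii) implies (iii). We derive (i) from (iii) in three steps.

\textit{Step 1: $\ell_T(\theta)\geq0$ whenever $N_T=1$.} We compute $N_T$ from (\ref{count}) in four cases. In each of them it is $0$ or $1$.

If $b=0$, then (\ref{count}) is $s_{\hat I+m}(x)$. So $N_T=1$ exactly when $J=I+m$, and then $\ell_T=\sum_{i\in I}(\alpha_i-\delta_{i+m})$.

If $a=0$, then $N_T=1$ exactly when $I=L$, and then $\ell_T=\sum_{l\in L}(\alpha_l-\nu_l)$.

If $b=m$, then $\hat L=0$ and we may set $y=0$. So $N_T=1$ exactly when $I=[m]\cup(J+m)$. By (\ref{trace}) we then have $\ell_T=\sum_{j\notin J}(\delta_j-\alpha_{j+m})$.

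If $a=k$, then $\hat J=0$ and we may set $x=0$, which turns (\ref{count}) into $s_{\hat I}(y)h_c(y)^k$ with $c=m-b$. By Pieri's rule, $N_T=1$ exactly when each of the $c$ columns of $\hat L$ is longer by $k$ than the same column of $\hat I$. Let $i_1<\dots<i_c$ and $l_1<\dots<l_c$ be the complements of $I$ and $L$. The $p$th columns have lengths $m-l_p-(c-p)$ and $n-i_p-(c-p)$, so the condition is $i_p=l_p+2k$. Then $\ell_T=\sum_{l\notin L}(\nu_l-\alpha_{l+2k})$.

The sums with one term give (\ref{interlace}). If $N_T=1$ and $T$ is not essential, then $\ell_T$ is one of these four sums with at least two terms. Its terms come from index triples of shapes $(1,0)$, $(0,1)$, $(k-1,m)$, $(k,m-1)$ respectively. These are essential, since $k\geq2$ in the first and third cases and $m\geq2$ in the other two.

\textit{Step 2: the subobjects of a general $w$.} This is Belkale's argument \cite{Bel}. Shifting $\theta$, we may assume $\alpha\geq0$. Let $Q_0$ be the set of nonzero members of the three flags fixed by $\BB$, and define $\eta$ on $Q_0$ by
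$$\eta(v)=\begin{cases}\alpha_{i-1}-\alpha_i&\text{if }v=\langle e_i,\dots,e_n\rangle\subseteq\C^n,\\ \delta_j-\delta_{j+1}&\text{if }v=\langle e_1,\dots,e_j\rangle\subseteq\C^k,\\ \nu_l-\nu_{l+1}&\text{if }v=\langle e_1,\dots,e_l\rangle\subseteq\C^m,\end{cases}$$
where $\alpha_0=\delta_{k+1}=\nu_{m+1}=0$. Then $\eta(v)\geq0$ unless $v$ is one of the three ambient spaces. For any subspaces $u=(U_0,U_1,U_2)$ with positions $I,J,L$, summation by parts gives
\begin{equation}\label{parts}
\ell(u):=\sum_I\alpha_i-\sum_J\delta_j-\sum_L\nu_l=-\sum_{v\in Q_0}\eta(v)\dim(v\cap U_v).
\end{equation}
Here $U_v$ is the member of $u$ in the same ambient space as $v$. For subspaces $U,U'$ we have
$$\dim(v\cap(U+U'))+\dim(v\cap U\cap U')\geq\dim(v\cap U)+\dim(v\cap U'),$$
with equality when $v$ is the ambient space. Hence $\ell(u+u')+\ell(u\cap u')\leq\ell(u)+\ell(u')$.

Let $w$ be general. The subobjects of $w$ that minimize $\ell$ are therefore closed under sums, so one of them, $u^*$, contains all the others. Suppose $\ell(u^*)<0$. By (\ref{trace}), $u^*$ is neither zero nor everything, so its position is an index triple $T$. Any subobject of position $T$ is a minimizer with the same dimensions as $u^*$, and so equals $u^*$. Lemma \ref{general} gives $N_T=1$, contradicting step 1. Thus $\ell(u)\geq0$ for every subobject $u$ of $w$.

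\textit{Step 3: a function of weight $\theta$.} Form a quiver with vertex set $Q_0$. It has an arrow from each member of a flag to the next larger member, and three more arrows $\C^k\to\C^m$, $\C^k\to\C^n$ and $\C^m\to\C^n$. There are no oriented cycles. Each $w=(Z,Y)$ defines a representation $V_w$ with $V_w(v)=v$, whose maps are the inclusions, $Y$, and the two restrictions of $Z$.

Let $w$ be general and let $V'$ be a subrepresentation of $V_w$, with spaces $u'=(U'_0,U_1,U_2)$ at the ambient vertices. Then $u=(Z(U_1\oplus U_2),U_1,U_2)$ is a subobject, and $Z(U_1\oplus U_2)\subseteq U_0'$. Enlarging a subspace enlarges its position and $\alpha\geq0$, so $\ell(u')\geq\ell(u)\geq0$. Also $V'(v)\subseteq v\cap U_v$, where $U_v$ is taken from $u'$, with equality at the ambient vertices. So (\ref{parts}) gives
$$\sum_v\eta(v)\dim V'(v)\leq-\ell(u')\leq0.$$
For $V'=V_w$ the sum is zero by (\ref{trace}). Let $\psi$ be the polynomial given by theorem \ref{KDW}, and define $\varphi(w)=\psi(V_w)$ for all $w\in W$.

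In a general representation the maps along the flags are injective and the combined map $\C^k\oplus\C^m\to\C^n$ is invertible. Such a representation is isomorphic to some $V_w$, so $\varphi\neq0$. An element $g\in\BB$ acts on each $v\in Q_0$ and carries $V_w$ to $V_{g\cdot w}$, and $\prod_v\det(g|_v)^{-\eta(v)}=\chi_\theta(g)$. Thus $\varphi$ has weight $\theta$, and lemma \ref{weight} gives (i).
\end{proof}

To prove minimality we need the dimension of the set of admissible triples.

\begin{lemma}\label{span}
If $a,b\geq1$ or $a+b=1$, the admissible triples of size $(a,b)$ span the hyperplane (\ref{trace}), which has dimension $2(a+b)-1$.
\end{lemma}

\begin{proof}
The case $a+b=1$ is clear. Let $a,b\geq1$. For $0\leq p\leq a$ and $0\leq q\leq b$, consider the triple in which $\alpha,\delta,\nu$ consist of $p+q,p,q$ ones followed by zeros. It is admissible, because the elementary symmetric polynomial $e_{p+q}(x,y)$ contains $e_p(x)e_q(y)$. Suppose $\sum A_i\alpha_i-\sum B_j\delta_j-\sum C_l\nu_l$ vanishes on these triples. Taking differences gives $A_{p+q+1}=B_{p+1}$ for $p<a$, and $A_{p+q+1}=C_{q+1}$ for $q<b$. So all the coefficients are equal.
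\end{proof}

\begin{proof}[Proof of the last assertion of theorem \ref{horn}]
We follow Ressayre's method \cite{Res}. Let $T$ be essential of shape $(a,b)$. We show first that the admissible triples with $\ell_T=0$ span a space of dimension at least $2n-2$.

Let $\widetilde W$ be the variety of pairs $(w,u)$ in which $u$ is a subobject of $w$ of position $T$. Let $\BB^+\subseteq\BB$ be the stabilizer of the coordinate subspaces indexed by $T$. Then $\widetilde W=\BB\times_{\BB^+}W_T^+$, which is smooth and irreducible. As $N_T=1$, lemma \ref{general} shows that the projection $\Pi:\widetilde W\to W$, $[g,w]\mapsto g\cdot w$, is birational.

Take admissible triples $\theta'$ and $\theta''$ of sizes $(a,b)$ and $(k-a,m-b)$. Take nonzero regular functions $\varphi'$ on $W_{a,b}$ and $\varphi''$ on $W_{k-a,m-b}$ with these weights. Let $\theta$ be the integer vector with the entries of $\theta'$ in the places $I,J,L$ and those of $\theta''$ in the other places. It need not be decreasing. The function $\varphi'(w')\varphi''(w'')$ on $W_T^+$ transforms under $\BB^+$ by $\chi_\theta$. Hence
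$$\Phi([g,w])=\chi_\theta(g)\varphi'(w')\varphi''(w'')$$
is a well defined regular function on $\widetilde W$. Through $\Pi$ it is a rational function of weight $\theta$ on $W$.

The conditions that $\Phi\neq0$ and that $d\Pi$ be bijective define a nonempty $\BB$-invariant open subset of $\widetilde W$. So they hold at some point $[1,w]$. We claim they hold at $[1,w_0]$. This is clear for the first. The second says that if $\xi=(\xi_0,\xi_1,\xi_2)$ is in the Lie algebra of $\BB$ and $\xi\cdot w$ is tangent to $W_T^+$, then $\xi$ is in the Lie algebra of $\BB^+$. Denote lower left blocks by a superscript minus. Tangency means
$$\xi_0^-Z'-Z''(\xi_1\oplus\xi_2)^-=0,\qquad\xi_2^-Y'-Y''\xi_1^-=0.$$
These equations do not involve the starred blocks of $w$, which proves the claim.

A birational \'etale map of varieties is an open immersion. So $\Pi$ is an isomorphism near $[1,w_0]$, and the rational function $\Phi$ is regular and nonzero at $w_0$. Write $\Phi=p/q$ with $p,q$ coprime polynomials in the entries of $Z$ and $Y$. Then neither $p$ nor $q$ vanishes at $w_0$. The group $\BB$ acts linearly on these entries, so by unique factorization it multiplies $p$ and $q$ by characters. Thus $p$ and $q$ have weights $\theta_p$ and $\theta_q$, and $\theta=\theta_p-\theta_q$. These weights are admissible by lemma \ref{weight}. Evaluating at $w_0$ and using (\ref{limit}) gives $\ell_T(\theta_p)=\ell_T(\theta_q)=0$. By lemma \ref{span} the vectors $\theta$ obtained in this way span a space of dimension
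$$\big(2(a+b)-1\big)+\big(2(n-a-b)-1\big)=2n-2,$$
as required.

Let $\mathcal C$ be the real cone defined by (\ref{trace}), the essential inequalities, and the conditions that $\alpha,\delta,\nu$ be weakly decreasing. It has dimension $2n-1$ by lemma \ref{span}. In the coordinates $(\alpha,-\delta,-\nu)$, equation (\ref{trace}) has all coefficients equal, while $\ell_T$ has coefficients $0$ and $1$, both of which occur. Hence $\ell_T=0$ defines a facet of $\mathcal C$.

An inequality defining the same facet must be a positive multiple of $\ell_T$ modulo (\ref{trace}). This excludes $\ell_{T'}$ for $T'\neq T$. It also excludes the ordering conditions, whose coefficients take three distinct values. So omitting $\ell_T\geq0$ gives a strictly larger rational cone, and that cone has an integer point outside $\mathcal C$.
\end{proof}

\subsection{Fixed Weight Sets}
The next lemma is a rational version of a classical fact on monic matrix polynomials with given Smith form (see \cite[Chapter 1]{GLR}).

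\begin{lemma}\label{monic}
Let $\gamma(z)$ be a family in $\Lambda_r$ with $\sum_z|\gamma(z)|=r$. Some graph in $\G_\pi$ with an upper triangular adjacency matrix has Jordan types $\gamma(z)$.
\end{lemma}

\begin{proof}
The degree of a rational function is the degree of its numerator minus that of its denominator. Put $f_i=\prod_z(\lambda-z)^{\gamma_{r+1-i}(z)}$. Each $f_{i+1}/f_i$ is a monic polynomial, and the degrees of the $f_i$ add up to $r$. We show by induction on $r$ that row and column operations invertible over $\C[\lambda]$ bring $\diag(f_i)$ to the form $\lambda I-M$, with $M$ proper and upper triangular. Such operations preserve every $\inv_z$. The case $r=1$ is clear.

For $r\geq2$ choose $i$ with $\deg f_i\leq1\leq\deg f_{i+1}$. Factor $f_{i+1}/f_i=pq$ into monic polynomials so that $h=f_ip$ has degree one. The matrix $\diag(f_i,f_{i+1})$ is equivalent to $f_i\left[\begin{smallmatrix}p&1\\0&q\end{smallmatrix}\right]$. Replacing the pair $f_i,f_{i+1}$ by $f_iq$ gives a list of length $r-1$ with the same properties. By induction we reach a matrix $\left[\begin{smallmatrix}h&v\\0&\lambda I-M'\end{smallmatrix}\right]$ with $M'$ proper and upper triangular. Subtracting polynomial multiples of the first column makes $v/h$ strictly proper, and then $v$ is proper. As $h-\lambda$ is also proper, the induction is complete.
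\end{proof}

\begin{proof}[Proof of theorem \ref{complex}]
Condition (i) is necessary because $P(G)$ is polynomial and the characteristic polynomials of $G$ and $G|_{\bar S}$ have degrees $n$ and $k$. Condition (ii) is necessary by theorem \ref{main}. Conversely, (i) and (\ref{trace}) give $\sum_z|\nu(z)|=m$. Lemma \ref{monic} provides $H,K\in\G_\pi$ with Jordan types $\delta(z),\nu(z)$, where $H$ has no cycles other than loops. Now apply theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of theorem \ref{unit}]
By (\ref{ccc}), $\delta$ is a partition, and appending a zero to both $\alpha$ and $\delta$ preserves admissibility. So assume $k\geq|\delta|$. Let $H$ be the disjoint union of directed paths with $\delta_1,\delta_2,\dots$ vertices and of $k-|\delta|$ isolated vertices with loops. It is unweighted and $\JJ_0(H)=\delta$.

Apply proposition \ref{local} over $\OO=\OO_0\cap\mathbb Q(\lambda)$. We get a matrix $P$ over $\OO$ with corner $D=P(H)$, with $\inv P=\alpha$, and with Schur complement of invariant $\nu$. Multiply the last $m$ rows and the last $m$ columns by a common denominator in $\mathbb Z[\lambda]$ that does not vanish at $0$. This preserves these properties and puts all entries of $P$ in $\mathbb Z[\lambda]$.

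Fix a large integer $r$ and work modulo $\lambda^r\OO$. Let $u=1/(\lambda-1)$. Let $\mathcal U$ be the set of polynomials in $u$ with nonnegative integer coefficients and no constant term. It is closed under sums and products. Since $1+u=\lambda u$, the element $e=(1+u)^r-1$ of $\mathcal U$ is congruent to $-1$. So $e^2$ and $e^2/u$ are elements of $\mathcal U$ congruent to $1$ and $\lambda-1$. It follows that every element of $\mathbb Z[\lambda]$ is congruent to an element of $\mathcal U$. After adding $u(1+u)^r$ we may take the latter to be nonzero.

Start with $H$ and a set $S$ of $m$ further vertices, and call these $n$ vertices \textit{old}. For each ordered pair $v_i,v_j$ of old vertices, possibly equal and not both in $H$, choose a nonzero element of $\mathcal U$ congruent to $(\lambda I-P)_{ij}$. For each of its monomials $u^d$, counted with multiplicity, add a path from $v_i$ to $v_j$ through $d$ new vertices, each carrying a loop. The resulting graph $G$ is unweighted and strongly connected. Each new path has an end in $S$, so $S$ is structural.

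The block of $P(G)$ on the new vertices is triangular with diagonal entries $\lambda-1$, and hence is invertible over $\OO$. Eliminating it changes $\inv$ only by deleting zeros, and it turns a path with $d$ new vertices into a contribution $u^d$ to the weight. So the elimination turns $P(G)$ into a matrix $\tilde P$ with corner $D$ and $\tilde P\equiv P$. It turns $P(G|_{\bar S})$ into $D$, because no new path has both ends in $H$. Schur complements can be taken in stages, so $P(\RR_S(G))$ is the Schur complement of $D$ in $\tilde P$. This agrees with the Schur complement of $D$ in $P$ modulo $\lambda^{r-\delta_1}$.

Finally, $\inv(X+\Delta)=\inv X$ whenever $X^{-1}\Delta$ has entries in $\lambda\OO$. So for large $r$ all three Jordan types at zero are as required.
\end{proof}

\section{Concluding Remarks}

We have found every relation among the Jordan structures of a graph, of the subgraph removed in an isospectral reduction, and of the reduced graph. For regular graphs there is one linear equation, which is the theorem of Bunimovich and Webb, and by lemma \ref{span} there is no other. The remaining relations are the essential inequalities of theorem \ref{horn}. Different eigenvalues are independent of each other, apart from the vertex counts in theorem \ref{complex}.

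Proposition \ref{local} holds over any discrete valuation ring. It therefore also describes the Smith forms of a matrix, a principal submatrix and its Schur complement over the $p$-adic integers. In the language of systems theory it gives the exact replacement for Rosenbrock's theorem when a nonsingular system matrix is not minimal.

Two limits of these results should be noted. For singular reductions, theorem \ref{singular} gives an exact criterion but not a list of inequalities. For unweighted graphs, theorem \ref{unit} controls neither the number of vertices nor the other eigenvalues. Prescribing those as well would include the inverse eigenvalue problem for matrices of zeros and ones, which we have not attempted.

\begin{thebibliography}{99}

\bibitem{Bel} P. Belkale, Local systems on $\mathbb P^1-S$ for $S$ a finite set, \textit{Compositio Math.} 129 (2001), 67--86.

\bibitem{BS} L. Bunimovich and L. Shu, Generalized eigenvectors of isospectral transformations, spectral equivalence and reconstruction of original networks, \textit{Linear Algebra Appl.} 551 (2018); arXiv:1802.03410.

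\bibitem{BW12} L. A. Bunimovich and B. Z. Webb, Isospectral graph transformations, spectral equivalence, and global stability of dynamical networks, \textit{Nonlinearity} 25 (2012), 211--254; arXiv:1010.3272.

\bibitem{BW14} L. Bunimovich and B. Webb, \textit{Isospectral Transformations}, Springer, 2014.

\bibitem{Chi} C. Chindris, Quivers, long exact sequences and Horn type inequalities, \textit{J. Algebra} 320 (2008); arXiv:math/0410423.

\bibitem{Cop} W. A. Coppel, Matrices of rational functions, \textit{Bull. Austral. Math. Soc.} 11 (1974), 89--113.

\bibitem{DSW} H. Derksen, A. Schofield and J. Weyman, On the number of subrepresentations of a general quiver representation, \textit{J. London Math. Soc.} 76 (2007), 135--147.

\bibitem{DW} H. Derksen and J. Weyman, Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients, \textit{J. Amer. Math. Soc.} 13 (2000), 467--479.

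\bibitem{DW2} H. Derksen and J. Weyman, The combinatorics of quiver representations, \textit{Ann. Inst. Fourier} 61 (2011), 1061--1131.

\bibitem{DNZ} F. Dopico, V. Noferini and I. Zaballa, Rosenbrock's theorem on system matrices over elementary divisor domains, arXiv:2406.18218.

\bibitem{DT} P. Duarte and M. J. Torres, Eigenvectors of isospectral graph transformations, \textit{Linear Algebra Appl.} 474 (2015), 110--123.

\bibitem{Ful} W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, \textit{Bull. Amer. Math. Soc.} 37 (2000), 209--249.

\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, \textit{Matrix Polynomials}, Academic Press, 1982.

\bibitem{HKM} T. J. Haines, M. Kapovich and J. J. Millson, Ideal triangles in Euclidean buildings and branching to Levi subgroups, arXiv:1011.6636.

\bibitem{Kin} A. D. King, Moduli of representations of finite-dimensional algebras, \textit{Quart. J. Math. Oxford} 45 (1994), 515--530.

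\bibitem{Klm} S. L. Kleiman, The transversality of a general translate, \textit{Compositio Math.} 28 (1974), 287--297.

\bibitem{Kle} T. Klein, The multiplication of Schur-functions and extensions of $p$-modules, \textit{J. London Math. Soc.} 43 (1968), 280--284.

\bibitem{KTW} A. Knutson, T. Tao and C. Woodward, The honeycomb model of $\GL_n(\C)$ tensor products II, \textit{J. Amer. Math. Soc.} 17 (2004), 19--48.

\bibitem{Sa} E. Marques de S\'a, Imbedding conditions for $\lambda$-matrices, \textit{Linear Algebra Appl.} 24 (1979), 33--50.

\bibitem{Res} N. Ressayre, Geometric invariant theory and the generalized eigenvalue problem, \textit{Invent. Math.} 180 (2010), 389--441.

\bibitem{Ros} H. H. Rosenbrock, \textit{State-Space and Multivariable Theory}, Nelson, 1970.

\bibitem{Tho} R. C. Thompson, Interlacing inequalities for invariant factors, \textit{Linear Algebra Appl.} 24 (1979), 1--31.

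\end{thebibliography}

\end{document}
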